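\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\htop}{h^u_{\mathrm{top}}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Unstable entropy without resonances]{Unstable entropy for Anosov diffeomorphisms on tori: a proof without resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a partially hyperbolic Anosov diffeomorphism of $\T^d$ with expanding center. When $d=3$, or when $f$ is joined to its linear part through partially hyperbolic maps, Humbert built holonomy-invariant Margulis systems for $f$, described the measures of maximal unstable entropy, and showed that the equilibrium state of the center Jacobian is one of them. We give a short proof of this theorem which uses neither Pollicott--Ruelle resonances nor the Ledrappier--Young inequality. We obtain the equilibrium state by iterating the Lebesgue measure of a single continuous chart. Translation invariance in that chart then determines its strong-unstable conditionals.
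\end{abstract}

\maketitle

\section{Introduction}

\subsection{Anosov diffeomorphisms with expanding center}
For $d\ge3$, let $\mathcal A(\T^d)$ be the set of smooth diffeomorphisms $f$ of $\T^d$ which preserve a continuous splitting $T\T^d=E_s\oplus E_c\oplus E_u$ into nonzero bundles such that, for some Riemannian metric and every $x$,
\begin{equation}\label{eq:ph}
\|df|_{E_s(x)}\|<1,\qquad \|(df|_{E_c(x)})^{-1}\|<1,\qquad \|df|_{E_c(x)}\|\,\|(df|_{E_u(x)})^{-1}\|<1.
\end{equation}
Such a map is Anosov, with unstable bundle $E_c\oplus E_u$. We write $A$ for its linear part, that is, its action on $H_1(\T^d,\Z)$, and $\W^u$ for the \emph{strong-unstable foliation}, tangent to $E_u$. Given $A\in\mathrm{SL}(d,\Z)\cap\mathcal A(\T^d)$, let $\mathcal A_A(\T^d)$ consist of the maps of $\mathcal A(\T^d)$ which lie in the same connected component as $A$ among partially hyperbolic diffeomorphisms, the dimensions of the three bundles being fixed.

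\subsection{Unstable entropy}
The \emph{unstable topological entropy} $\htop(f)$ is the largest exponential growth rate of the volume of a strong-unstable disk. Each element $\nu$ of the set $\mathcal P_f$ of invariant probability measures also has an \emph{unstable entropy} $h^u_\nu(f)$, recalled in \S\ref{sec:entropy}. Hu, Hua and Wu \cite[Theorem D]{HHW} proved that
\begin{equation}\label{eq:vp}
\htop(f)=\sup_{\nu\in\mathcal P_f}h^u_\nu(f).
\end{equation}
The measures which realize the supremum are called \emph{$u$-MMEs}, and they form a set $\mathcal M^u(f)$.

\subsection{Margulis systems}
For $\bullet=u,cs$, a \emph{system of $\bullet$-measures} assigns a Radon measure $\mu^\bullet_x$ to each leaf $\W^\bullet(x)$, depending only on the leaf. Here $\W^{cs}$ is the invariant foliation tangent to $E_s\oplus E_c$, see Theorem~\ref{thm:geom}. The \emph{center Jacobian} is the H\"older function
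\[
J^c_f(x):=-\log\big|\det df|_{E_c(x)}\big|.
\]
We denote its pressure by $P(J^c_f)$ and its equilibrium state by $\mu_{J^c_f}$. Finally, let $\lambda^u(A):=|\det A|_{E^A_u}|$, where $E_u^A$ is the strong-unstable space of $A$. Our purpose is to give a simple proof of the main theorem of \cite{Hum26}.

\begin{theorem}[Humbert]\label{thm:main}
Let $f\in\mathcal A(\T^d)$ have linear part $A$, and assume that $d=3$ or that $f\in\mathcal A_A(\T^d)$. Then
\begin{equation}\label{eq:main}
e^{\htop(f)}=\lambda^u(A)=e^{\htop(A)}=e^{P(J^c_f)},\qquad \mu_{J^c_f}\in\mathcal M^u(f).
\end{equation}
There are a system of $u$-measures $(\mu^u_x)$ and a system of $cs$-measures $(\mu^{cs}_x)$, with full support in every leaf, such that:
\begin{enumerate}
\item for all $x$, one has $f^*\mu^u_x=e^{\htop(f)}\mu^u_{f^{-1}(x)}$ and $f_*\mu^{cs}_x=e^{\htop(f)}\mu^{cs}_{f(x)}$;
\item center-stable holonomies preserve $(\mu^u_x)$, and strong-unstable holonomies preserve $(\mu^{cs}_x)$;
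\item a measure $\nu\in\mathcal P_f$ is a $u$-MME if and only if its conditionals along $\W^u$ are proportional to $\mu^u_x$ for $\nu$-almost every $x$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Hum26}, $f$ is also assumed to preserve orientations of $E_u$ and $E_s\oplus E_c$. We do not need this. When it holds, the absolute value in $\lambda^u(A)$ can be dropped, see \S\ref{sec:action}.
\end{remark}

\subsection{Comparison with earlier works}
Theorem~\ref{thm:main} was proved for $d=3$ in \cite{Hum25} and in general in \cite{Hum26}. The difficult point is to connect the $u$-system, whose dilation factor is $\lambda^u(A)$, with the potential $J^c_f$. In \cite{Hum26} this takes three steps. Dynamical determinants and Ruelle's zeta function show that $e^{P(J^c_f)}$ is the leading Pollicott--Ruelle resonance on forms of degree $\dim(E_s\oplus E_c)$. A wavefront set estimate, which needs smoothness of holonomy Jacobians along stable leaves, shows that the $u$-system is a co-resonant state, so that $\lambda^u(A)\le e^{P(J^c_f)}$. The Ledrappier--Young inequality \cite{LY} then bounds the unstable entropy of $\mu_{J^c_f}$ from below.

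We replace all three steps by two observations about one chart. Its stable and strong-unstable coordinates are those of the conjugacy with $A$, while its center coordinate is a linear map.
\begin{itemize}
\item By Fubini's theorem, a Bowen ball of length $n$ has measure comparable to $\lambda^u(A)^{-n}e^{S_nJ^c_f}$ in the chart, where $S_n$ is the Birkhoff sum. This computes the pressure and shows that the averaged iterates of the chart measure converge to $\mu_{J^c_f}$.
\item Translations of the last coordinate preserve the chart measure. By domination, iteration turns them into motions along $\W^u$. Hence the conditionals of $\mu_{J^c_f}$ are the measures $\mu^u_x$.
\end{itemize}
The results we quote are listed in \S\ref{sec:prelim}. They are the description of the foliations in \cite{FPS,Pot}, which is also the starting point of \cite{Hum26}, Bowen's Gibbs property, and the foundations of unstable entropy. No absolute continuity of holonomies is used. We do not reprove the separate theorem of \cite{Hum26} which describes the resonances themselves.

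Several ingredients are borrowed. The two systems of measures are those of \cite[\S4.1 and \S5]{Hum26}. Reference measures pulled back from a linear model were used earlier by Ures, Viana, F.~Yang and J.~Yang \cite{UVYY}. We present the systems through a group action, in the way Marcus \cite{Mar} parametrized horocycles by Margulis measures. Proposition~\ref{prop:jensen} is due to Buzzi, Fisher and Tahzibi \cite{BFT}, \cite[Proposition 5.3]{Tah}; we include its short proof, which follows Ledrappier \cite{Led}. Our first observation is modeled on the volume lemma of Bowen and Ruelle \cite{BR}, and on the constructions of invariant measures by iteration in \cite{PeSi,CPZ}. The second adapts the idea of approximating a strong foliation by the iterates of an auxiliary one, used by Pugh and Shub \cite{PuSh}.

Among related works, \cite{BSYY} constructs weak Margulis measures on one-dimensional expanding foliations. Zang \cite{Zang} expresses $\htop$ as an averaged volume growth when some $u$-MME has no positive center exponent, a hypothesis which fails here.

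\subsection{Organisation of the paper}
After the preliminaries of \S\ref{sec:prelim}, we introduce the chart and compute the pressure in \S\ref{sec:chart}. In \S\ref{sec:u} we define the $u$-system, identify the conditionals of $\mu_{J^c_f}$ and describe the $u$-MMEs. The $cs$-system is obtained in \S\ref{sec:cs}.

\section{Preliminaries}\label{sec:prelim}
From now on $f$ is as in Theorem~\ref{thm:main}, and we abbreviate
\[
\lambda:=\lambda^u(A),\qquad J:=J^c_f,\qquad \mu:=\mu_{J^c_f},\qquad S_nJ:=\sum_{k=0}^{n-1}J\circ f^k.
\]
The notation $p\asymp q$ means that $p/q$ lies between two positive constants. These may depend on a fixed radius, but not on the points or on the time $n$.

\subsection{Invariant foliations on the universal cover}
By the Franks--Manning theorem \cite[Theorem 18.6.1]{KH}, $A$ is hyperbolic, and there are a lift $F$ of $f$ and a homeomorphism $H$ of $\R^d$, commuting with integer translations, such that $H\circ F=A\circ H$. In particular $f$ is topologically mixing, and $H^{\pm1}$ are uniformly continuous.

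The next statement is \cite[Theorems A and 4.1]{FPS} for $f\in\mathcal A_A(\T^d)$. For $d=3$ it is due to Potrie \cite{Pot}; see the summary at the start of \cite[\S2]{GaSh}.

\begin{theorem}\label{thm:geom}
The map $A$ lies in $\mathcal A(\T^d)$, with a splitting $\R^d=E^A_s\oplus E^A_c\oplus E^A_u$ of the same dimensions as that of $f$. The bundles $E_s\oplus E_c$, $E_c\oplus E_u$ and $E_c$ are tangent to invariant foliations $\W^{cs}$, $\W^{cu}$ and $\W^c$, and $H$ maps their lifted leaves onto the translates of $E^A_s\oplus E^A_c$, $E^A_c\oplus E^A_u$ and $E^A_c$ respectively. Each lifted leaf of $\W^u$ meets each lifted leaf of $\W^{cs}$ exactly once.
\end{theorem}

Write $H=(H^s,H^c,H^u)$ in this splitting. In $\R^d$, the $cs$-leaves, the $cu$-leaves and the center leaves are thus the level sets of $H^u$, of $H^s$ and of $(H^s,H^u)$ respectively. We denote by $d^c,d^u$ the distances along leaves, and by $\vol^c$ the volume of center leaves.

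\subsection{Bowen balls and the Gibbs property}
Choose norms on the three subspaces for which $A|_{E^A_s}$, $A^{-1}|_{E^A_c}$ and $A^{-1}|_{E^A_u}$ are contractions, and give $\R^d$ their maximum $|\cdot|$. Let $D^r_\bullet$ be the open ball of radius $r$ about $0$ in $E^A_\bullet$. We define Bowen balls using the distance $\rho$ on $\T^d$ induced by $|H(x)-H(y)|$:
\[
B_n(x,r):=\{y:\rho(f^kx,f^ky)<r\text{ for }0\le k\le n\}.
\]
For small $r$ we may identify such a ball with its lift, and then
\begin{equation}\label{eq:box}
B_n(x,r)=H^{-1}\big(H(x)+D^r_s+A^{-n}D^r_c+A^{-n}D^r_u\big).
\end{equation}
By Bowen's theorem \cite{Bow}, \cite[\S\S20.2--20.3]{KH}, the measure $\mu$ is ergodic, and for every small $r>0$,
\begin{equation}\label{eq:gibbs}
\mu(B_n(x,r))\asymp e^{-nP(J)}e^{S_nJ(x)},\qquad e^{S_nJ(y)}\asymp e^{S_nJ(x)}\quad\text{for }y\in B_n(x,r).
\end{equation}
These estimates hold for $\rho$ because it is uniformly equivalent to the Riemannian distance. The first one shows that $\mu$ has full support.

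\subsection{Conditional measures and unstable entropy}\label{sec:entropy}
Let $\nu\in\mathcal P_f$. A measurable partition $\xi$ is \emph{subordinate} to $\W^u$ if, for almost every $x$, the atom $\xi(x)$ is a bounded neighborhood of $x$ in $\W^u(x)$. The condition in Theorem~\ref{thm:main}(3) means that the conditionals of $\nu$ for such partitions are the normalized restrictions of $\mu^u_x$. Conditionals are proportional on overlapping atoms. As usual, it is therefore enough to test the condition on the plaques of foliation boxes, or on one sequence of subordinate partitions whose atoms increase to whole leaves.

There is a subordinate partition $\xi$, with atoms of uniformly bounded leaf diameter, such that $f^{-1}\xi$ refines $\xi$ and the atoms of $f^n\xi$ increase to whole leaves almost everywhere \cite{LS,Yang}. Let $\nu_x$ be the conditional of $\nu$ on $\xi(x)$, and let $\xi_n:=f^{-n}\xi$. Then
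\begin{equation}\label{eq:hu}
n\,h^u_\nu(f)=-\int\log\nu_x(\xi_n(x))\,d\nu(x),\qquad n\ge1.
\end{equation}
This is often taken as the definition of $h^u_\nu(f)$. It agrees with the definition of \cite{HHW} by \cite[Theorem A]{HHW} when $\nu$ is ergodic, and in general because both sides are the averages of their values on ergodic components.

\section{The equilibrium state of the center Jacobian}\label{sec:chart}

\subsection{The chart}
For small $r$, consider the center disks $\Pi(z,r):=H^{-1}(H(z)+D^r_c)$. Such a disk is connected and has small diameter. Since a leaf meets a foliation box in countably many plaques, the disk lies in a single center plaque. By uniform continuity of $H$, it also contains a $d^c$-ball about $z$ of radius independent of $z$. Hence
\begin{equation}\label{eq:plaque}
\vol^c(\Pi(z,r))\asymp1.
\end{equation}
We also see that two nearby points of a lifted center leaf lie in the same plaque.

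Fix a linear map $a:\R^d\to\R^{\dim E_c}$ which is injective on $E_c(0)$. As $E_c$ is continuous, $a$ restricts to a uniformly bi-Lipschitz $C^1$ embedding on the center plaques near $0$. So $0$ has a small open neighborhood $V$, which we also regard as a subset of $\T^d$, such that
\begin{equation}\label{eq:bilip}
d^c(y,z)\asymp\|a(y)-a(z)\|\quad\text{for distinct $y,z\in V$ on the same lifted center leaf.}
\end{equation}
The continuous map
\[
\Psi:=(H^s,a,H^u):V\longrightarrow E^A_s\times\R^{\dim E_c}\times E^A_u
\]
is therefore injective. By invariance of domain, it is a homeomorphism onto an open set. Define a finite measure on $V$ by
\[
m:=(\Psi^{-1})_*\Leb.
\]
Fix a nonempty open set $U$ with $\overline U\subset V$, and rescale $m$ so that $m(U)=1$. Fix also a small $\eps>0$ such that $B_0(x,2\eps)\subset V$ for all $x\in U$.

\begin{lemma}\label{lem:volume}
For $x\in U$, $n\ge0$ and $r\in\{\eps,2\eps\}$, one has $m(B_n(x,r))\asymp\lambda^{-n}e^{S_nJ(x)}$.
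\end{lemma}

\begin{proof}
By \eqref{eq:box}, the values of $(H^s,H^u)$ on $B_n(x,r)$ fill a translate of $D^r_s\times A^{-n}D^r_u$, whose Lebesgue measure is a constant times $\lambda^{-n}$. The slice of $B_n(x,r)$ over each of these values has the form $F^{-n}\Pi$ with $\Pi=\Pi(z,r)$. By \eqref{eq:gibbs} and \eqref{eq:plaque},
\[
\vol^c(F^{-n}\Pi)=\int_\Pi e^{S_nJ(F^{-n}y)}\,d\vol^c(y)\asymp e^{S_nJ(x)}.
\]
By \eqref{eq:bilip}, the image of the slice under $a$ has comparable Lebesgue measure. Fubini's theorem concludes the proof.
\end{proof}

\subsection{Computing the pressure}

\begin{proposition}\label{prop:pressure}
One has $e^{P(J)}=\lambda$, and $\frac1N\sum_{n<N}f^n_*(m|_U)$ converges weakly to $\mu$.
\end{proposition}

\begin{proof}
Let $X_n\subset U$ be a maximal set such that $y\notin B_n(x,2\eps)$ for distinct $x,y\in X_n$. As $x$ runs over $X_n$, the balls $B_n(x,\eps)$ are disjoint and the balls $B_n(x,2\eps)$ cover $U$. Both $m$ and $\mu$ are finite and give positive mass to $U$. Summing Lemma~\ref{lem:volume} and \eqref{eq:gibbs} over $X_n$, we get
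\[
\lambda^n\asymp\sum_{x\in X_n}e^{S_nJ(x)}\asymp e^{nP(J)}.
\]
Thus $e^{P(J)}=\lambda$. The same two estimates now give a constant $C$ with $m(B_n(x,2\eps))\le C\mu(B_n(x,\eps))$ for all $x\in U$ and all $n$.

Let $g\ge0$ be continuous. By \eqref{eq:box}, the diameter of $f^nB_{2n}(x,2\eps)$ tends to zero uniformly in $x$. So the oscillation of $g$ on these sets is at most some $\eta_n\to0$, and
\[
\int_U g\circ f^n\,dm\le C\sum_{x\in X_{2n}}\big(g(f^nx)+\eta_n\big)\,\mu(B_{2n}(x,\eps))\le C\Big(\int g\,d\mu+2\eta_n\Big),
\]
where the last step uses disjointness and the invariance of $\mu$. Every limit point of the averages is therefore an invariant probability measure bounded by $C\mu$. It equals $\mu$ by ergodicity.
\end{proof}

\section{The $u$-Margulis system and the strong-unstable action}\label{sec:u}

\subsection{Constructing the $u$-system}\label{sec:action}
By Theorem~\ref{thm:geom}, $H^u$ maps each lifted $u$-leaf bijectively onto $E^A_u$. For $t\in E^A_u$ and $x\in\R^d$, let $\phi_t(x)$ be the point of the $u$-leaf of $x$ such that
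\[
H^u(\phi_t(x))=H^u(x)+t.
\]
This is an action of the group $E^A_u$ whose orbits are the $u$-leaves. It commutes with integer translations, so it descends to $\T^d$, and it satisfies
\begin{equation}\label{eq:renorm}
F\circ\phi_t=\phi_{At}\circ F.
\end{equation}
For small $t$, the point $H^{-1}(H(x)+t)$ is uniformly close to $x$, and $\phi_t(x)$ is the intersection of its local $cs$-leaf with the local $u$-leaf of $x$. By transversality and the group law, the action is continuous and
\begin{equation}\label{eq:cont}
\sup_x d^u(x,\phi_t(x))\longrightarrow0\quad\text{as }t\to0.
\end{equation}
In particular, $H^u$ is a homeomorphism on each $u$-leaf. On the leaf of the fixed point $H^{-1}(0)$ it conjugates $F$ to $A|_{E^A_u}$, so $\det A|_{E^A_u}>0$ when $f$ preserves an orientation of $E_u$.

Write $\phi_BY:=\{\phi_t(y):t\in B,\ y\in Y\}$, and define
\[
\mu^u_x(\phi_B\{x\}):=\Leb(B)\qquad\text{for Borel sets }B\subset E^A_u.
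\]
This is the pullback of Lebesgue measure by $H^u$. It depends only on the leaf, is Radon, has full support and descends to $\T^d$. The system is invariant under $cs$-holonomies, since their lifts preserve $H^u$. By \eqref{eq:renorm},
\begin{equation}\label{eq:confu}
f^*\mu^u_x=\lambda\,\mu^u_{f^{-1}(x)}.
\end{equation}

\begin{lemma}\label{lem:product}
A measure $\nu\in\mathcal P_f$ has conditionals proportional to $\mu^u_x$ if and only if it is $\phi$-invariant. In that case, each lifted $cs$-leaf $L$ carries a Radon measure $\nu_L$ such that the lift $\tilde\nu$ of $\nu$ satisfies
\begin{equation}\label{eq:product}
\tilde\nu(\phi_BY)=\Leb(B)\,\nu_L(Y)\qquad\text{for Borel sets }B\subset E^A_u,\ Y\subset L.
\end{equation}
\end{lemma}

\begin{proof}
The map $(t,y)\mapsto\phi_t(y)$ is a homeomorphism $E^A_u\times L\to\R^d$, since $t=H^u(\phi_t(y))-H^u(L)$. In these coordinates $\phi$ translates the first factor, and $\mu^u$ is Lebesgue measure on that factor. Each of the two properties is then equivalent to the existence of a product decomposition \eqref{eq:product}. For the first, this is uniqueness of disintegration. For the second, apply uniqueness of Haar measure to $B\mapsto\tilde\nu(\phi_BY)$ with $Y$ bounded.
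\end{proof}

\subsection{Invariance of the equilibrium state}

\begin{proposition}\label{prop:invariance}
The measure $\mu$ is $\phi$-invariant.
\end{proposition}

\begin{proof}
For small $\tau\in E^A_u$, let $\psi_\tau:U\to V$ be the translation by $(0,0,\tau)$ in the chart $\Psi$. We compare it with $\phi_\tau$.

\smallskip\noindent\textbf{The two maps differ only along the center.}
Let $x\in U$, $y=\psi_\tau(x)$ and $z=\phi_\tau(x)$. For small $\tau$, both $y$ and $z$ lie in $V$. The map $(H^s,H^u)$ takes the value $(H^s(x),H^u(x)+\tau)$ at both points, so they lie on the same center leaf. Since $a(y)=a(x)$, \eqref{eq:bilip} gives a constant $K\ge1$, independent of $x$ and $\tau$, with
\begin{equation}\label{eq:start}
d^c(y,z)\le K\,d^u(x,z).
\end{equation}

\smallskip\noindent\textbf{Iteration removes the difference.}
By \eqref{eq:ph} and continuity, there are $\theta<1$ and $\delta>0$ such that
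\begin{equation}\label{eq:dom}
\|df|_{E_c(p)}\|\,\|(df|_{E_u(q)})^{-1}\|\le\theta\quad\text{whenever }\mathrm{dist}(p,q)\le2K\delta.
\end{equation}
Fix $t$ such that $\sup_pd^u(p,\phi_t(p))\le\delta$. By \eqref{eq:cont}, such elements generate $E^A_u$, so it is enough to show that $\phi_t$ preserves $\mu$. For large $n$, take $x,y,z$ as above with $\tau=\tau_n:=A^{-n}t$, and set
\[
c_k:=d^c(F^ky,F^kz),\qquad \ell_k:=d^u(F^kx,F^kz).
\]
By \eqref{eq:renorm} we have $F^nz=\phi_t(F^nx)$, so $\ell_0\le\dots\le\ell_n\le\delta$.

We claim that $c_k\le K\theta^k\ell_k$ for $k\le n$. For $k=0$ this is \eqref{eq:start}. Suppose that it holds for some $k<n$. Take a shortest center path from $F^kz$ to $F^ky$, and the preimage under $F$ of a shortest $u$-path from $F^{k+1}z$ to $F^{k+1}x$. Both start at $F^kz$ and have length at most $K\delta$. Let $\alpha$ be the maximum of $\|df|_{E_c}\|$ on the first, and $\beta$ the maximum of $\|(df|_{E_u})^{-1}\|$ on the second. Then $c_{k+1}\le\alpha c_k$ and $\ell_k\le\beta\ell_{k+1}$, while $\alpha\beta\le\theta$ by \eqref{eq:dom}. This proves the claim. For $k=n$ it gives
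\begin{equation}\label{eq:close}
\mathrm{dist}\big(f^n\psi_{\tau_n}(x),\,\phi_tf^n(x)\big)\le K\delta\,\theta^n\qquad\text{for all }x\in U.
\end{equation}

\smallskip\noindent\textbf{Passing to the limit.}
Translations preserve Lebesgue measure, and $m(\psi_{\tau_n}(U)\,\triangle\,U)\to0$ because $\tau_n\to0$. For a continuous function $g$, \eqref{eq:close} therefore gives
\[
\int_Ug\circ\phi_t\circ f^n\,dm=\int_Ug\circ f^n\circ\psi_{\tau_n}\,dm+o(1)=\int_Ug\circ f^n\,dm+o(1).
\]
Averaging over $n$ and using Proposition~\ref{prop:pressure}, we obtain $\int g\circ\phi_t\,d\mu=\int g\,d\mu$.
\end{proof}

\subsection{Characterizing the $u$-MMEs}

\begin{proposition}[\cite{BFT}]\label{prop:jensen}
Every $\nu\in\mathcal P_f$ satisfies $h^u_\nu(f)\le\log\lambda$. Equality holds if and only if the conditionals of $\nu$ along $\W^u$ are proportional to $\mu^u_x$.
\end{proposition}

\begin{proof}
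We use the notation of \S\ref{sec:entropy}. Let $v(x):=\mu^u_x(\xi(x))\in(0,\infty)$, and let $\sigma_x$ be the normalized restriction of $\mu^u_x$ to $\xi(x)$. By \eqref{eq:confu},
\[
\sigma_x(\xi_n(x))=\lambda^{-n}\,v(f^nx)/v(x).
\]
The coboundary $\log v\circ f^n-\log v$ is thus bounded above. It has integral zero, as one sees by truncating $\log v$ and applying monotone convergence to the positive and negative parts. Hence \eqref{eq:hu} becomes
\[
n\big(h^u_\nu(f)-\log\lambda\big)=\int\log R_n\,d\nu,\qquad R_n(x):=\frac{\sigma_x(\xi_n(x))}{\nu_x(\xi_n(x))}.
\]
Up to a $\nu_x$-null set, $\xi(x)$ is a countable union of atoms $Z$ of $\xi_n$, so $\int R_n\,d\nu_x=\sum_{\nu_x(Z)>0}\sigma_x(Z)\le1$. Since $\log R_n\le R_n-1$, we get $h^u_\nu(f)\le\log\lambda$, with equality if and only if $R_n=1$ almost everywhere for every $n$.

The diameters of the atoms of $\xi_n$ tend to zero, so this last condition says that $\nu_x=\sigma_x$ almost everywhere. By invariance of $\nu$ and \eqref{eq:confu}, the same identity then holds for all the partitions $f^n\xi$, whose atoms increase to whole leaves.
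\end{proof}

\begin{corollary}\label{cor:main}
The assertions \eqref{eq:main} and \textup{(3)} of Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:invariance} and Lemma~\ref{lem:product}, $\mu$ achieves equality in Proposition~\ref{prop:jensen}. So \eqref{eq:vp} gives $\htop(f)=\log\lambda$ and $\mu\in\mathcal M^u(f)$, and (3) is the equality case of Proposition~\ref{prop:jensen}. Taking $f=A$ gives $\htop(A)=\log\lambda$. Finally, $P(J)=\log\lambda$ by Proposition~\ref{prop:pressure}.
\end{proof}

\section{The $cs$-system}\label{sec:cs}
It remains to construct the $cs$-system. As $\mu$ is $\phi$-invariant, Lemma~\ref{lem:product} provides a Radon measure $\mu_L$ on each lifted $cs$-leaf $L$, with
\[
\mu_L(Y)=\frac{\tilde\mu(\phi_BY)}{\Leb(B)}
\]
for every nonempty bounded open set $B\subset E^A_u$. It has full support because $\mu$ does. Integer translations preserve $\tilde\mu$ and commute with $\phi$, so the measures $\mu_L$ descend to a system $(\mu^{cs}_x)$ on $\T^d$.

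\smallskip\noindent\textbf{Holonomy invariance.}
The $u$-holonomy from $L$ to another lifted leaf $L'$ is the restriction of $\phi_t$, where $t=H^u(L')-H^u(L)$. Since $\phi_B(\phi_tY)=\phi_{B+t}Y$, we have $\mu_{L'}(\phi_tY)=\mu_L(Y)$.

\smallskip\noindent\textbf{Conformality.}
By \eqref{eq:renorm} and the $F$-invariance of $\tilde\mu$,
\[
\mu_L(Y)=\frac{\tilde\mu(\phi_{AB}(FY))}{\Leb(B)}=\lambda\,\mu_{FL}(FY),
\]
that is, $f_*\mu^{cs}_x=\lambda\,\mu^{cs}_{f(x)}$.

\smallskip
Together with \S\ref{sec:action} and Corollary~\ref{cor:main}, this proves Theorem~\ref{thm:main}. Formula \eqref{eq:product} for $\nu=\mu$ is also the product structure of $\mu_{J^c_f}$ recorded in \cite{Hum26}. \qed

\end{document}
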